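\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathring B}

\title{A sharp Wasserstein approximation framework:\\ Lipschitz drift and degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Lipschitz system be driven for $n$ steps either by a normalized random walk or by a Brownian motion. We prove that the two final states are at Wasserstein-$p$ distance $O(n^{-1/2})$, for every $p\ge1$, if the increments have $p+2$ moments. No further smoothness and no ellipticity of the system are needed. The main application is to online stochastic gradient descent (SGD) with step size $\eta$ on a strongly convex objective. Its distance to the associated stochastic differential equation (SDE) is $O(\eta)$, uniformly in time, when the stochastic gradient is Lipschitz and the standardized noise has $p+2$ moments. This removes the logarithm, the higher derivatives and the ellipticity from a theorem of Chen, Shao and Xu, and extends it from $p=1$ to all $p$. We also find the sharp exponent under fewer moments, and show that the condition on the standardized noise cannot be dropped. Two further applications concern Euler--Maruyama (EM) discretization and normal approximation.
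\end{abstract}

\section{Introduction}

Lindeberg's principle compares two sums by exchanging their terms one at a time. Chen, Shao and Xu \cite{CSX} recast it as a telescoping identity for a Markov chain and a Markov process, and applied it to three problems in Wasserstein-1 distance. The principal one compares online SGD with the SDE that matches its drift and covariance. They bounded the error by $C\eta(1+|\ln\eta|)$, uniformly in time.

The simplest example shows the cost of this approach. Let $S_n$ be a sum of i.i.d.\ standardized variables with three moments, let $B$ be a Brownian motion, and let $h$ be $1$-Lipschitz. The third derivative of $x\mapsto\E h(x+B_t)$ is at most $C/t$, so the exchanges give
\[
|\E h(S_n/\sqrt n)-\E h(B_1)|\le\frac C{\sqrt n}\Big(1+\sum_{j=1}^{n-1}\frac1j\Big).
\]
The harmonic sum produces the logarithm. For a diffusion, the required third derivatives of the semigroup come from smooth coefficients and elliptic noise. Moreover, Lipschitz test functions do not control the Wasserstein-$p$ distance $W_p$ when $p>1$.

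This paper makes two contributions. (1) Theorem \ref{main} compares a random walk with a Brownian motion through an arbitrary Lipschitz system that they drive. It gives the optimal rate in every $W_p$ and never differentiates the system. (2) We apply it to SGD, to EM discretization and to normal approximation, and prove matching lower bounds for SGD.

For SGD, errors against smooth test functions are studied in \cite{LTE,FGLLL,LW}. The Wasserstein-1 bound of \cite[Theorem 3.3]{CSX} assumes strong convexity, four moments, uniform ellipticity, and bounded derivatives up to order four of the objective and up to order three of the diffusion matrix. Recent work compares the iterates with a Gaussian law \cite{HWZM,WWN}. Seo \cite{Seo} obtained the stationary rate $\eta$ in $W_1$ for a Lipschitz Hessian and bounded, additive, nondegenerate noise. Zhang and Xie \cite{ZX} obtained sharp $W_p$ rates for decreasing step sizes, assuming $p\ge2$, more than $2p$ moments, a nondegenerate covariance and a linearization with quadratic remainder. Their stationary $W_2$ result is described in \cite[Appendix A]{Seo}. These results allow Markovian noise, which we do not treat.

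When the Hessian is Lipschitz, linearization reduces our problem to a sum of independent vectors, so removing the logarithm alone is within reach of existing methods. We assume only a Lipschitz gradient. Then every Gaussian approximation may have error of order $\sqrt\eta$ (Remark \ref{nongauss}), and yet we show that the SDE has error $O(\eta)$. The covariance may be singular. In particular, the result covers every finite sum of losses with Lipschitz gradients and strongly convex average.

The second application is an EM scheme with non-Gaussian increments, Lipschitz drift and possibly degenerate additive noise. The third is the joint approximation of a sum and an additive functional of its partial sums. For the sum alone, the rate $n^{-1/2}$ is due to Rai\v c \cite{Rai} for $p=1$ and Bonis \cite{Bon} for $p\ge2$; see also \cite{Rio,FK,FSWW}. Comparisons of entire paths \cite{KMT,CD} apply to our systems, but they lose a logarithm under exponential moments and a power of $n$ under finitely many moments. We know of no earlier proof of the rate $n^{-1/2}$ in this setting.

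The proof draws on several existing ideas. We first pass to increments with the same three moments and a Gaussian component, as in \cite{TV,EYY,Zhi}. Each replacement is absorbed by earlier Gaussian increments, as in \cite{Zhai}, using a coupling from stochastic localization \cite{Eld,EMZ}. We then follow the dyadic scheme of \cite{KMT}, replacing its quantile transform by a score estimate in the spirit of \cite{OV,LNP,Bon,FK}. The errors are summed by a decomposition modelled on L\^e's stochastic sewing lemma \cite{Le}. The logarithm disappears for the following reason. The mean of the total error is controlled by the distance being estimated, while the centered errors decay geometrically from one scale to the next.

Two questions remain open. We do not track the dependence on the dimension, whereas \cite{CSX} displays an explicit dimensional factor. We also do not know whether uniformly bounded gradient noise always gives the rate $\eta$ when its standardized moments are unbounded.

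Section \ref{frame} contains the main theorem and its proof. The applications are stated in Section \ref{apps} and proved in Section \ref{proofs}. The appendices prove the auxiliary lemmas.

\medskip
\noindent{\bf Notations.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$ for the operator and Hilbert--Schmidt norms, and $\|X\|_r=(\E|X|^r)^{1/r}$. The distance $W_p(X,Y)$ is the infimum of $\|X-Y\|_p$ over all couplings. A random vector in $\R^d$ is \emph{isotropic} if it has mean zero and covariance $I_d$. The process $B$ is a standard Brownian motion in $\R^d$. Throughout,
\begin{equation}\label{exponents}
p\ge1,\qquad \bar p=\max(p,2),\qquad \bar p\le q\le p+2,\qquad \gamma=\frac{q-2}{2p}\in\Big[0,\frac12\Big].
\end{equation}
Constants $C,c>0$ may change from line to line. We use Rosenthal's inequality for centered vectors and for nonnegative variables. We also use the following consequence of Burkholder's inequality: for martingale differences in a Euclidean space and $1<r<\infty$,
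\begin{equation}\label{burk}
\Big\|\sum_{i=1}^KD_i\Big\|_r\le C_rK^{1/\min(r,2)}\max_i\|D_i\|_r .
\end{equation}

\section{The framework and main theorem}\label{frame}

For $z=(x,v)\in\R^d\times\R^{d'}$ we use the norm $|z|=|x|+|v|$. Fix $v_0\in\R^{d'}$, $L\ge1$, and $L$-Lipschitz maps $b_1,\dots,b_n:\R^d\times\R^{d'}\to\R^{d'}$. A path $h=(h_0,\dots,h_n)$ in $\R^d$ with $h_0=0$ drives the system
\begin{equation}\label{system}
V_0=v_0,\qquad V_k=V_{k-1}+\frac1n\,b_k(h_{k-1},V_{k-1}).
\end{equation}
Its final state is $\Phi(h)=(h_n,V_n)$. Brownian paths are evaluated at integer times.

\begin{theorem}\label{main}
Let $p,q,\gamma$ satisfy \eqref{exponents}. Let $\xi_1,\dots,\xi_n$ be independent isotropic vectors in $\R^d$ with $\E|\xi_k|^q\le\beta$, and let $S_j=\xi_1+\dots+\xi_j$. Then
\[
W_p\big(\Phi(S/\sqrt n),\Phi(B/\sqrt n)\big)\le C\beta^{1/p}n^{-\gamma},
\]
where $C$ depends only on $p,d,L$. In particular, $p+2$ moments give the rate $n^{-1/2}$.
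\end{theorem}

\begin{remark}
Replacing $b_k(z)$ by $a^{-1}b_k(az)$ does not change $L$. The theorem is therefore equivalent to the statement that, for any one $a>0$ and then for all $a>0$,
\begin{equation}\label{scaled}
W_p\big(\Phi(aS),\Phi(aB)\big)\le Ca\beta^{1/p}n^{1/2-\gamma}.
\end{equation}
\end{remark}

We need two lemmas, proved in Appendices \ref{appA} and \ref{appB}. In both, $q=p+2$, and $C$ depends only on $p,d,\beta$.

\begin{lemma}\label{divisible}
There are independent isotropic vectors $\xi_k^*=\chi_k+\epsilon_kN_k/\sqrt8$ with the following properties.
\begin{enumerate}
\item[(a)] The triples $(\epsilon_k,\chi_k,N_k)$ are independent. The vector $N_k$ is standard normal and independent of $(\epsilon_k,\chi_k)$. The mark $\epsilon_k$ takes values in $\{0,1\}$, and
\[
\PP(\epsilon_k=1)\ge\tfrac14,\qquad \E[\chi_k\mid\epsilon_k]=0,\qquad \E[|\chi_k|^{p+2}\mid\epsilon_k]\le C.
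\]
\item[(b)] The walk $S^*_j=\xi_1^*+\dots+\xi_j^*$ can be coupled with $S$ so that $\max_j\|S_j-S_j^*\|_p\le C$.
\end{enumerate}
\end{lemma}

An \emph{interval} is a set $I=(s,t]=\{s+1,\dots,t\}\subset(0,n]$. For a path $h$, put $h^I=(h_j-h_s)_{s\le j\le t}$ and $h_I=h_t-h_s$. If $|I|\ge2$, let $I'$ consist of the first $\lfloor|I|/2\rfloor$ points of $I$, and let $I''=I\setminus I'$.

\begin{lemma}\label{midpoint}
For every interval $I$, we have $W_p(S_I^*,B_I)\le C$. If $|I|\ge2$, then $(S^*_{I'},S^*_{I''})$ can be coupled with a vector $G_I\sim N\big(0,\frac{|I'||I''|}{|I|}I_d\big)$, independent of $S_I^*$, such that the error
\[
e_I=S^*_{I'}-\frac{|I'|}{|I|}S_I^*-G_I
\]
satisfies $|e_I|\le e_I'+e_I''$. Here $e_I',e_I''$ are nonnegative functions of $e_I$, and
\begin{equation}\label{ebounds}
\|e_I'\|_{\bar p}+\|e_I''\|_p\le C,\qquad
\E e_I''\le\sum_{k\in I}\E\big[|\chi_k|\one_{\{3|\chi_k|^2>|I|\}}\big].
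\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{scaled} with $a=1$. Put $\lambda=L/n$. Let $I=(s,t]$, let $z=(x,v)$, and let $h=(h_j)_{s\le j\le t}$ be a path with $h_s=0$. Start the system from $z$ at time $s$ and drive it by $x+h$. Write $Z_j(z,h)=(x+h_j,V_j)$ for its states, and put
\[
\Psi_I(z,h)=V_t-v=\frac1n\sum_{j\in I}b_j(Z_{j-1}(z,h)).
\]
The discrete Gronwall inequality gives
\begin{equation}\label{stab}
|\Psi_I(z,h)-\Psi_I(\tilde z,\tilde h)|\le e^{\lambda|I|}\lambda\sum_{j=s}^{t-1}\big(|z-\tilde z|+|h_j-\tilde h_j|\big).
\end{equation}
In particular, for random paths,
\begin{equation}\label{stab2}
\|\Phi(h)-\Phi(\tilde h)\|_p\le C_L\max_j\|h_j-\tilde h_j\|_p.
\end{equation}

In Steps 1--5 we assume $q=p+2$ and allow constants to depend on $\beta$. In Steps 1--4 we consider only intervals with $\lambda|I|\le\eps$, where $\eps\le1$ will be chosen later. The constants in those four steps depend only on $p,d,\beta$.

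\smallskip
\emph{Step 1: Brownian bridges.}
Attach an independent uniform variable $\omega_I$ to every interval. Realize $G_I$ as a measurable function of $(S^*_{I'},S^*_{I''},\omega_I)$. Let $\mathsf t^I$ be the piecewise linear function that vanishes at $s$ and $t$ and equals $1$ at the splitting time $s+|I'|$. Define
\[
\br^I=0\quad\text{if }|I|=1,\qquad \br^I=G_I\mathsf t^I+\br^{I'}+\br^{I''}\quad\text{otherwise},
\]
where the two shorter paths are extended by zero.

Then $\br^I$ is a Brownian bridge independent of $S_I^*$. Indeed, by induction, $\br^{I'},\br^{I''},S^*_{I'},S^*_{I''},\omega_I$ are mutually independent. Hence so are $\br^{I'},\br^{I''},G_I,S_I^*$, and the formula is L\'evy's construction of the bridge. Set
\[
H^I_j=\frac{j-s}{|I|}S_I^*+\br^I_j,\qquad A_I(z)=\Psi_I(z,S^{*I})-\Psi_I(z,H^I),
\]
and
\[
\rho=\sup_{I,z}\frac{\|A_I(z)\|_p}{\lambda|I|}.
\]
By \eqref{stab}, $\rho$ is finite. Our aim is to show that $\rho\le C$.

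\smallskip
\emph{Step 2: the mean of $A_I$.}
The bridge is independent of the endpoint. Thus the first assertion of Lemma \ref{midpoint} couples $H^I$ with $B^I$ so that $\max_j\|H_j^I-B_j^I\|_p\le C$. By \eqref{stab},
\begin{equation}\label{HB}
W_p\big(Z_j(z,H^I),Z_j(z,B^I)\big)\le C,\qquad s\le j\le t.
\end{equation}
The paths $S^{*I}$ and $H^I$ have the same endpoint, so their final states differ only by $A_I(z)$. Consequently,
\begin{equation}\label{SB}
W_p\big(Z_t(z,S^{*I}),Z_t(z,B^I)\big)\le C+\eps\rho.
\end{equation}
Apply \eqref{SB} to each initial segment of $I$ and combine it with \eqref{HB}. Since the $b_j$ are Lipschitz,
\begin{equation}\label{mean}
|\E A_I(z)|\le\lambda\sum_{j\in I}W_1\big(Z_{j-1}(z,S^{*I}),Z_{j-1}(z,H^I)\big)\le C\lambda|I|(1+\eps\rho).
\end{equation}

\smallskip
\emph{Step 3: a martingale at each scale.}
Fix $I$ and $z$, and split $I$ repeatedly down to singletons. For a node $J=(s_J,t_J]$ of this tree, put
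\[
z_J=Z_{s_J}(z,S^{*I}),\qquad A_J=A_J(z_J).
\]
We have $A_J=0$ when $J$ is a singleton.

For $|J|\ge2$, the concatenation of $H^{J'}$ and $H^{J''}$ equals $H^J+e_J\mathsf t^J$. Driven by this concatenation from $z_J$, the system reaches at the splitting time a state $\tilde z$ with $|\tilde z-z_{J''}|=|A_{J'}|$. Hence
\begin{align*}
A_J-A_{J'}-A_{J''}={}&\Psi_{J''}(z_{J''},H^{J''})-\Psi_{J''}(\tilde z,H^{J''})\\
&+\Psi_J(z_J,H^J+e_J\mathsf t^J)-\Psi_J(z_J,H^J),
\end{align*}
and \eqref{stab} gives
\begin{equation}\label{defect}
|A_J-A_{J'}-A_{J''}|\le C\lambda|J|\big(|A_{J'}|+|e_J|\big).
\end{equation}

Let $\mathcal F_j$ be generated by the $\xi_k^*$ with $k\le j$ and the $\omega_K$ with $K\subset(0,j]$. The state $z_J$ is $\mathcal F_{s_J}$-measurable. The increments and uniform variables inside $J$ are independent of $\mathcal F_{s_J}$. Therefore $\|A_J\|_p\le\lambda|J|\rho$, and $\bar A_J=\E[A_J\mid\mathcal F_{s_J}]$ satisfies the bound \eqref{mean} with $J$ in place of $I$. Define
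\[
D_J=(A_J-\bar A_J)-(A_{J'}-\bar A_{J'})-(A_{J''}-\bar A_{J''}).
\]
This variable is $\mathcal F_{t_J}$-measurable, and $\E[D_J\mid\mathcal F_{s_J}]=0$. By \eqref{mean} and \eqref{defect},
\begin{equation}\label{DJ}
|D_J|\le C\lambda|J|\big(1+\eps\rho+e_J'\big)+C\lambda|J|\big(e_J''+|A_{J'}|\big).
\end{equation}
Let $\mathcal D_l$ be the set of nodes at depth $l$ that are not singletons. There are at most $2^l$ of them, and each has length at most $2^{1-l}|I|$. Telescoping gives
\begin{equation}\label{tele}
A_I=\E A_I+\sum_{l\ge0}\sum_{J\in\mathcal D_l}D_J .
\end{equation}
Each inner sum, ordered in time, is a sum of martingale differences.

\smallskip
\emph{Step 4: summation over scales.}
If $p>1$, then \eqref{ebounds} and \eqref{DJ} give $\|D_J\|_p\le C\lambda|J|(1+\eps\rho)$. By \eqref{burk},
\[
\Big\|\sum_{J\in\mathcal D_l}D_J\Big\|_p\le C\,2^{-l(1-1/\min(p,2))}\lambda|I|(1+\eps\rho),
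\]
which is summable in $l$.

If $p=1$, split $D_J$ proportionally into two parts dominated by the two terms of \eqref{DJ}. Center each part given $\mathcal F_{s_J}$; their sum is still $D_J$. The first parts are bounded in $L^2$, and their sum over $\mathcal D_l$ has $L^2$ norm at most $C2^{-l/2}\lambda|I|(1+\eps\rho)$. The sum of all the second parts has $L^1$ norm at most
\[
C\lambda\sum_J|J|\,\E e_J''+C\lambda^2\rho\sum_J|J|^2 .
\]
Here $\sum_J|J|^2\le4|I|^2$. Along a branch of the tree, each length is at most $2/3$ of the previous one. Thus \eqref{ebounds} yields
\[
\sum_J|J|\,\E e_J''\le\sum_{k\in I}\E\Big[|\chi_k|\sum_{J\ni k}|J|\one_{\{|J|<3|\chi_k|^2\}}\Big]\le9\sum_{k\in I}\E|\chi_k|^3\le C|I|.
\]

In both cases, \eqref{mean} and \eqref{tele} imply $\rho\le C_0(1+\eps\rho)$, with $C_0$ independent of $\eps$. Choose $\eps=\min(1,1/(2C_0))$. Then $\rho\le2C_0$, and the right side of \eqref{SB} is bounded by a constant, uniformly in $z$.

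\smallskip
\emph{Step 5: the whole interval.}
If $n\ge L/\eps$, divide $(0,n]$ into at most $\lceil2L/\eps\rceil$ intervals with $\lambda|I|\le\eps$. On each interval, the final state is a $C$-Lipschitz function of the initial state, by \eqref{stab}. The Markov property and \eqref{SB} therefore give $W_p(\Phi(S^*),\Phi(B))\le C$. If $n<L/\eps$, this follows directly from \eqref{stab2}. Lemma \ref{divisible}(b) and \eqref{stab2} now show that
\begin{equation}\label{core}
W_p(\Phi(S),\Phi(B))\le C_{p,d,L,\beta}.
\end{equation}
From now on, constants do not depend on $\beta$.

\smallskip
\emph{Step 6: dependence on $\beta$.}
Still assume $q=p+2$. Note that $\beta\ge1$, and let $m=\lceil\beta^{2/p}\rceil$. Rosenthal's inequality gives $\|S_I\|_{p+2}\le C_{p,d}\sqrt m$ whenever $|I|\le m$. By \eqref{stab2}, replacing $S_j$ and $B_j$ by their values at time $m\lfloor j/m\rfloor$ costs at most $C\sqrt m$. This settles the case $n<m$.

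Otherwise, the $n'=\lfloor n/m\rfloor$ complete blocks form a system of type \eqref{system}, with maps $z\mapsto n'\Psi_{((i-1)m,im]}(z,0)$. These maps are $Le^L$-Lipschitz. The remaining incomplete block applies a $C_L$-Lipschitz map to the final state. After division by $\sqrt m$, the block increments are isotropic, and their $(p+2)$th moments are at most $C_{p,d}$. Applying \eqref{core} and scaling, we obtain
\begin{equation}\label{linear}
W_p(\Phi(S),\Phi(B))\le C\sqrt m\le C\beta^{1/p}.
\end{equation}

\smallskip
\emph{Step 7: general $q$.}
Put $\Lambda=\beta n^{1-q/2}$. We must prove the bound $C\sqrt n\,\Lambda^{1/p}$. Let $\hat\xi_k$ be $\xi_k\one_{\{|\xi_k|\le\sqrt n\}}$ minus its mean, and let $\hat S$ be the corresponding walk. For $0\le r\le q$,
\[
n\,\E\big[|\xi_k|^r\one_{\{|\xi_k|>\sqrt n\}}\big]\le n^{r/2}\Lambda .
\]
Use the von Bahr--Esseen inequality if $p\le2$. If $p>2$, use Rosenthal's inequality, whose variance term is at most $(n\min(\Lambda,d))^{1/2}$. In either case,
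\[
\max_j\|S_j-\hat S_j\|_p\le C\sqrt n\,\Lambda^{1/p},\qquad \max_j\|\hat S_j\|_p\le C\sqrt n.
\]
If $\Lambda\ge1/4$, the theorem follows from \eqref{stab2}.

If $\Lambda<1/4$, then $\Gamma_k=\Cov\hat\xi_k$ satisfies $\|\Gamma_k-I_d\|\le2\Lambda<1/2$. Replacing $\hat\xi_k$ by the isotropic vector $\Gamma_k^{-1/2}\hat\xi_k$ changes each partial sum by at most $C\sqrt n\,\Lambda$ in $L^p$. The new increments have $(p+2)$th moments at most $Cn^{(p+2-q)/2}\beta=Cn^{p/2}\Lambda$. Now \eqref{linear} and \eqref{stab2} complete the proof.
\end{proof}

\section{Three applications}\label{apps}

\subsection{Application 1: online SGD and SDEs}

Let $\psi(y,\zeta)$ be a loss function, differentiable in $y\in\R^d$, and let $P$ be the objective, with $\nabla P(y)=\E\nabla\psi(y,\zeta)$. Given i.i.d.\ copies $\zeta_k$ of $\zeta$, online SGD is the recursion
\[
w_0=x,\qquad w_k=w_{k-1}-\eta\nabla\psi(w_{k-1},\zeta_k).
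\]
Write $g(y,\zeta)=\nabla P(y)-\nabla\psi(y,\zeta)$ for the gradient noise. Put $\Sigma(y)=\Cov g(y,\zeta)$ and $\sigma(y)=\Sigma(y)^{1/2}$. The approximating SDE is
\begin{equation}\label{SME}
\mathrm d\hat X_t=-\nabla P(\hat X_t)\dif t+\sqrt\eta\,\sigma(\hat X_t)\dif B_t,\qquad \hat X_0=x.
\end{equation}

\noindent{\bf Assumption A1.} There is $\theta>0$ such that $\langle y-z,\nabla P(y)-\nabla P(z)\rangle\ge\theta|y-z|^2$ for all $y,z$.

\smallskip
\noindent{\bf Assumption A2.} There are $\kappa,\ell$ such that, for all $y,z$,
\[
\|\nabla\psi(y,\zeta)-\nabla\psi(z,\zeta)\|_{\bar p}\le\kappa|y-z|,\qquad \|\nabla\psi(0,\zeta)\|_{\bar p}\le\ell .
\]

Assumption A2 already makes $\sigma$ Lipschitz (Lemma \ref{freeze}), so \eqref{SME} is well posed. Let $x_0=x$ and $x_k=x_{k-1}-\eta\nabla P(x_{k-1})$ be deterministic gradient descent. We measure the noise along this trajectory by
\[
\beta_q=\max_{0\le k<N}\E\big|\sigma(x_k)^{+}g(x_k,\zeta)\big|^q,
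\]
where $\sigma^+$ is the Moore--Penrose inverse. No lower bound on $\Sigma$ is imposed.

\begin{theorem}[Online SGD and its SDE]\label{sgd}
Let $p,q,\gamma$ satisfy \eqref{exponents}, and assume A1 and A2. There are $\eta_0=\eta_0(p,\theta,\kappa)>0$ and $C=C(p,d,\theta,\kappa,\ell)$ such that, for all $\eta\le\eta_0$ and $N\ge1$,
\[
W_p(w_N,\hat X_{\eta N})\le C(1+|x|)\big(1+\beta_q^{1/p}\big)\,\eta^{1/2+\gamma}.
\]
For $q=p+2$, the rate is $\eta$. Without A1, the same bound holds for $\eta\le1$ and $\eta N\le T$, with $C$ depending on $T$ instead of $\theta$.
\end{theorem}

\begin{corollary}\label{cor}
Assume A1 and A2, and let $\eta$ be sufficiently small in terms of $p,\theta,\kappa$.
\begin{enumerate}
\item[(a)] If A2 holds in $L^{p+2}$ and $\Sigma(y)\succeq\delta^2I_d$ for all $y$, then
\[
\sup_NW_p(w_N,\hat X_{\eta N})\le C(1+|x|)^{2+2/p}\big(1+\delta^{-1-2/p}\big)\eta .
\]
\item[(b)] If $\zeta$ is uniform on $M$ points, then $\sup_NW_p(w_N,\hat X_{\eta N})\le C(1+|x|)\sqrt M\,\eta$.
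\item[(c)] Let $x^*$ minimize $P$, and suppose that $\nabla\psi(x^*,\zeta)\in L^{p+2}$. Then SGD and \eqref{SME} each have a unique invariant law with finite $\bar p$th moment. These laws are at $W_p$ distance at most $C'\eta$, where $C'$ also depends on the law of $\nabla\psi(x^*,\zeta)$.
\end{enumerate}
\end{corollary}

The hypotheses of \cite[Theorem 3.3]{CSX} imply those of (a) with $p=2$. Under those hypotheses we therefore obtain
\[
W_1(w_N,\hat X_{\eta N})\le W_2(w_N,\hat X_{\eta N})\le C(1+|x|^3)(1+\delta^{-2})\,\eta .
\]
Parts (b) and (c) need no nondegeneracy assumption.

\begin{remark}\label{nongauss}
Take $d=1$, $P(y)=\frac12y^2+\frac12\max(y,0)^2$, and additive noise of variance one. The invariant density of \eqref{SME} is proportional to $e^{-2P/\eta}$. This is a fixed non-Gaussian law dilated by $\sqrt\eta$, so its $W_1$ distance from every Gaussian law is at least $c\sqrt\eta$. By (c), the same is true of the invariant law of SGD for small $\eta$, if the noise has three moments. Thus Theorem \ref{sgd} cannot be obtained from a Gaussian approximation of the iterates.
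\end{remark}

The exponent is optimal throughout the range of $q$, and the standardized moments cannot be replaced by ordinary ones.

\begin{theorem}[Lower bounds]\label{lower}
There are examples with $d=1$ and $\nabla P(y)=y$, satisfying A2, with each of the following properties.
\begin{enumerate}
\item[(a)] The noise is bounded and additive, and $W_1(w_N,\hat X_{\eta N})\ge c\eta$ for all small $\eta$ and all $N\ge1/\eta$.
\item[(b)] Given $p,q$ as in \eqref{exponents} and $\eps>0$, the noise is additive with a finite $q$th moment, and $W_p(w_N,\hat X_{\eta N})\ge\eta^{1/2+\gamma+\eps}$ for all small $\eta$ and all $N\ge1/\eta$.
\item[(c)] Assumption A2 holds in every $L^r$, $r<\infty$, but
\[
\limsup_{\eta\to0}\ \eta^{-1}\sup_NW_1(w_N,\hat X_{\eta N})=\infty .
\]
\end{enumerate}
\end{theorem}

\subsection{Application 2: EM discretization with non-Gaussian increments}

Let $f:\R^{d'}\to\R^{d'}$ be $\kappa$-Lipschitz, and let $\sigma$ be any $d'\times d$ matrix. Consider
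\[
\mathrm dX_t=f(X_t)\dif t+\sigma\dif B_t,\qquad Y_k=Y_{k-1}+\eta f(Y_{k-1})+\sqrt\eta\,\sigma\xi_k,
\]
with $X_0=Y_0=x$. The $\xi_k$ are independent and isotropic, and $\E|\xi_k|^q\le\beta$.

\begin{theorem}[EM discretization]\label{em}
For $\eta\le1$ and $\eta N\le T$,
\[
W_p(Y_N,X_{\eta N})\le C(1+|x|)\beta^{1/p}\eta^{\gamma},
\]
where $C$ depends on $p,d,\kappa,|f(0)|,\|\sigma\|$ and $T$. If $\langle y-z,f(y)-f(z)\rangle\le-\theta|y-z|^2$ for some $\theta>0$ and all $y,z$, then the bound holds for small $\eta$ and all $N$, with $C$ depending on $\theta$ instead of $T$.
\end{theorem}

\subsection{Application 3: normal approximation with additive functionals}

\begin{theorem}[Joint approximation]\label{clt}
Let $S$ be as in Theorem \ref{main}, and let $\phi:\R^d\to\R^{d'}$ be $L$-Lipschitz. Then
\[
W_p\bigg(\Big(\frac{S_n}{\sqrt n},\ \frac1n\sum_{k=0}^{n-1}\phi\Big(\frac{S_k}{\sqrt n}\Big)\Big),\ \Big(B_1,\int_0^1\phi(B_t)\dif t\Big)\bigg)\le C_{p,d,L}\,\beta^{1/p}n^{-\gamma}.
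\]
\end{theorem}

\section{Proofs of Theorems \ref{sgd}, \ref{lower}, \ref{em} and \ref{clt}}\label{proofs}

Let $f$ be $\kappa$-Lipschitz and put $F(y)=y+\eta f(y)$. For SGD, $f=-\nabla P$. We treat two regimes together.
\begin{itemize}
\item[(F)] We have $\eta\le1$ and $\eta N\le T$. Constants may depend on $T$.
\item[(U)] We have $\langle y-z,f(y)-f(z)\rangle\le-\theta|y-z|^2$, the step size is small, and $N$ is arbitrary. Constants may depend on $\theta$. For $\eta\le\theta/\kappa^2$, the map $F$ is $(1-\theta\eta)^{1/2}$-Lipschitz.
\end{itemize}

\subsection{Proof of Theorem \ref{sgd} and Corollary \ref{cor}}

The following two lemmas are proved in Appendix \ref{appC}.

\begin{lemma}\label{recursion}
Let $\sigma_k$ be deterministic matrices with $\|\sigma_k\|\le A$ and $\|\sigma_k-\sigma_{k-1}\|\le\eta A$. Let
\[
Y_k=F(Y_{k-1})+\sqrt\eta\,\sigma_k\xi_k,
\]
where the $\xi_k$ are independent and isotropic with $\E|\xi_k|^q\le\beta$. Let $Y^G$ be the same recursion, from the same deterministic point, with standard normal increments. In either regime,
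\[
W_p(Y_N,Y_N^G)\le CA\beta^{1/p}\eta^\gamma .
\]
\end{lemma}

\begin{lemma}\label{freeze}
Under A2, $\|\sigma(y)-\sigma(z)\|_{\rm HS}\le\sqrt2\,\kappa|y-z|$. Starting from $x$, define
\begin{align*}
\tilde w_k&=F(\tilde w_{k-1})+\eta\,g(x_{k-1},\zeta_k),\\
\tilde X_k&=F(\tilde X_{k-1})+\sqrt\eta\,\sigma(x_{k-1})(B_{\eta k}-B_{\eta(k-1)}).
\end{align*}
In either regime, $|x_k|\le C(1+|x|)$ for $k\le N$, and
\[
\|w_N-\tilde w_N\|_{\bar p}+\|\hat X_{\eta N}-\tilde X_N\|_{\bar p}\le C(1+|x|)\eta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sgd}]
Let $\Pi_k$ be the orthogonal projection onto the kernel of $\sigma(x_{k-1})$. With new independent standard normal vectors $N_k$, set
\[
\xi_k=\sigma(x_{k-1})^+g(x_{k-1},\zeta_k)+\Pi_kN_k .
\]
These vectors are independent and isotropic, and $\E|\xi_k|^q\le C(1+\beta_q)$. The noise lies almost surely in the range of its covariance, so $\sigma(x_{k-1})\xi_k=g(x_{k-1},\zeta_k)$.

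Thus $\tilde w$ and $\tilde X$ are the two recursions of Lemma \ref{recursion}, with $\sigma_k=\sqrt\eta\,\sigma(x_{k-1})$. Since $\sigma$ is Lipschitz and $|x_k-x_{k-1}|\le C(1+|x|)\eta$, we may take $A=C(1+|x|)\sqrt\eta$. The two lemmas give the theorem, because $\eta\le\eta^{1/2+\gamma}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a), we have $\beta_{p+2}\le(C(1+|x|)/\delta)^{p+2}$.

In (b), $\Sigma(y)\succeq M^{-1}g(y,\zeta)g(y,\zeta)^{\rm T}$ for each value of $\zeta$. Hence $|\sigma^+g|^2\le M$. Since $\E|\sigma^+g|^2\le d$, it follows that $\beta_{p+2}\le dM^{p/2}$.

For (c), put $r=\bar p$ and drive two copies of each process by the same noise. By \eqref{smooth} below, one step of SGD multiplies their squared $L^r$ distance by at most $1-\theta\eta+4(r-1)\kappa^2\eta^2$. By It\^o's formula, the difference $\Delta_t$ of two solutions of \eqref{SME} satisfies
\[
\frac{\mathrm d}{\mathrm dt}\E|\Delta_t|^r\le r\big(-\theta+(r-1)\kappa^2\eta\big)\E|\Delta_t|^r .
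\]
For small $\eta$, both processes are therefore $W_r$ contractions and converge to their unique invariant laws. Start them at $x^*$. Then $x_k=x^*$ for all $k$, so $\beta_{p+2}$ is a fixed finite number. Let $N\to\infty$ in Theorem \ref{sgd}.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

For (a) and (b), take $x=0$ and $\psi(y,\zeta)=\frac12(y-\zeta)^2$, where $\E\zeta=0$ and $\E\zeta^2=1$. Then $Z'=\hat X_{\eta N}/\sqrt\eta$ is centered Gaussian with variance at most $1/2$. Also, $Z=w_N/\sqrt\eta$ has the law of $\sum_{j<N}c_j\zeta_{j+1}$, where $c_j=\sqrt\eta(1-\eta)^j$.

(a) We use the familiar third moment obstruction; compare \cite{HWZM,Seo}. Choose $\zeta$ bounded with $\mu_3=\E\zeta^3\ne0$. For $N\ge1/\eta$,
\[
\sum c_j^2\le1,\qquad c\sqrt\eta\le\sum c_j^3\le\sqrt\eta,\qquad\sum c_j^4\le\eta .
\]
Expanding the logarithm of the characteristic function gives
\[
\E e^{iZ}=\exp\Big(-\frac12\sum c_j^2-\frac{i\mu_3}6\sum c_j^3+O(\eta)\Big).
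\]
Thus $|\E\sin Z|\ge c\sqrt\eta$, while $\E\sin Z'=0$. Hence $W_1(Z,Z')\ge c\sqrt\eta$.

(b) Choose $q'>q$ and a symmetric $\zeta$ with $\PP(|\zeta|>t)=ct^{-q'}$ for $t\ge1$. For $\eta\le1/2$ and $j<\lfloor1/\eta\rfloor$, we have $c_j\ge\sqrt\eta/4$. L\'evy's inequality gives, for $t\ge1$,
\[
\PP(|Z|>t)\ge\tfrac12\PP\big(\max_j|c_j\zeta_{j+1}|>t\big)\ge c\,\eta^{q'/2-1}t^{-q'}.
\]
Take $t=1+\sqrt{q'|\ln\eta|}$, so that $\PP(|Z'|>t-1)\le2\eta^{q'}$. For small $\eta$, every coupling then satisfies
\[
\PP(|Z-Z'|\ge1)\ge c\,\eta^{q'/2-1}|\ln\eta|^{-q'/2}.
\]
The claim follows when $q'$ is close enough to $q$.

(c) For $m\ge3$, put $\pi_m=\exp(-4^m)$. Let $\zeta=(\zeta^{(m)})_{m\ge3}$ have independent symmetric coordinates, with $|\zeta^{(m)}|=4^m$ with probability $\pi_m$ and $\zeta^{(m)}=0$ otherwise. Define
\[
\phi_m(y)=\operatorname{dist}\big(1-y,\ \R\setminus[2^{-m},2^{1-m}]\big),\qquad
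\nabla\psi(y,\zeta)=y-\sum_m\phi_m(y)\zeta^{(m)} .
\]
The sum is almost surely finite. We have $\|\zeta^{(m)}\|_r\le r$ and $\sum_m|\phi_m(y)-\phi_m(z)|\le|y-z|$. Thus A2 holds in every $L^r$.

Take $x=1$ and $\eta=2^{-m}\pi_m$. Let $N$ be the first index with $1-x_N\ge2^{1-m}$. Before time $N$, the steps of $x_k=(1-\eta)^k$ have length between $3\eta/4$ and $\eta$, so $N\le C/\pi_m$. For $k<N$, the noise at $x_k$ is nonzero with probability at most $\pi_m$. Hence $\PP(\tilde w_N=x_N)\ge c_0$ for some $c_0>0$ independent of $m$.

At least $c/\pi_m$ of the points $1-x_k$ lie in the middle half of $[2^{-m},2^{1-m}]$, and there $\Sigma(x_k)\ge c4^m\pi_m$. Also $(1-\eta)^{N-1}\ge3/4$. Therefore $\tilde X_N$ is Gaussian with mean $x_N$ and standard deviation $s\ge c2^m\eta$. The test function $y\mapsto\min(|y-x_N|,c_0s/2)$ gives $W_1(\tilde w_N,\tilde X_N)\ge c2^m\eta$. By Lemma \ref{freeze},
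\[
W_1(w_N,\hat X_{\eta N})\ge(c2^m-C)\eta .
\]
Let $m\to\infty$. \qed

\subsection{Proofs of Theorems \ref{em} and \ref{clt}}

For Theorem \ref{em}, Lemma \ref{recursion} bounds $W_p(Y_N,Y_N^G)$ by $C\beta^{1/p}\eta^\gamma$. Drive $Y^G$ by the Brownian increments. In either regime, It\^o's formula gives $\sup_{t\le\eta N}\|X_t\|_{\bar p}\le C(1+|x|)$. The local error
\[
R_k=\int_{\eta(k-1)}^{\eta k}\big(f(X_t)-f(X_{\eta(k-1)})\big)\dif t
\]
therefore has $L^{\bar p}$ norm at most $C(1+|x|)\eta^{3/2}$. Lemma \ref{gronwall} below, with $M_k=0$, gives $\|X_{\eta N}-Y_N^G\|_{\bar p}\le C(1+|x|)\sqrt\eta$. This suffices, since $\beta\ge1$ and $\gamma\le1/2$.

For Theorem \ref{clt}, apply Theorem \ref{main} with $v_0=0$ and $b_k(x,v)=\phi(x)$. The Riemann sum of $\phi(B_t)$ is within $Cn^{-1/2}$ of its integral in $L^p$. \qed

\appendix

\section{Proof of Lemma \ref{divisible}}\label{appA}

We first construct the coupling for a single replacement.

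\begin{lemma}\label{onestep}
Let $U,U^*$ be centered random vectors with the same moments up to order three. Suppose that $|U|\le M$ and $\E\exp(|U^*|^2/M^2)\le2$. There is a coupling of processes $X,X^*$, distributed as $(U+B_t)_{t\ge0}$ and $(U^*+B_t)_{t\ge0}$ with $B$ independent of the starting points, such that
\[
\|X_t-X_t^*\|_p\le C_{p,d,M}(1+t)^{-3/2},\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
Put $E_{s,y}(u)=\exp(\langle y,u\rangle-s|u|^2/2)$ and
\[
a(s,y)=\frac{\E[UE_{s,y}(U)]}{\E E_{s,y}(U)}.
\]
Define $a^*$ in the same way from $U^*$. Let $y_s^*=sU^*+B_s$. By Bayes' formula, $a^*(s,y_s^*)$ is the conditional mean of $U^*$ given $(y_u^*)_{u\le s}$. The innovation theorem \cite[Chapter 7]{LS} says that
\[
\tilde B_s=y_s^*-\int_0^sa^*(u,y_u^*)\dif u
\]
is a Brownian motion.

The Jacobian of $a(s,\cdot)$ is the covariance of a law supported in the ball of radius $M$. Hence $a(s,\cdot)$ is $M^2$-Lipschitz, and
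\[
\mathrm dy_s=a(s,y_s)\dif s+\mathrm d\tilde B_s,\qquad y_0=0,
\]
has a unique strong solution. By the innovation theorem for $U$ and uniqueness in law, $y$ is distributed as $(sU+B_s)_{s\ge0}$. By time inversion, $X_t=ty_{1/t}$ and $X_t^*=ty^*_{1/t}$, extended continuously to $t=0$, have the required laws.

For $s\le1$, expand $\vartheta\mapsto E_{s,y}(\vartheta u)$ to second order at $\vartheta=0$:
\[
\Big|E_{s,y}(u)-1-\langle y,u\rangle-\tfrac12\langle y,u\rangle^2+\tfrac s2|u|^2\Big|\le C(|y|+\sqrt s)^3(1+|u|)^6e^{|y||u|}.
\]
By moment matching, the polynomial terms contribute equally for $U$ and $U^*$, in both the numerator and the denominator of $a$. By Jensen's inequality, both denominators are at least $e^{-M^2/2}$. Since $|a|\le M$, we obtain
\[
|a(s,y)-a^*(s,y)|\le C(|y|+\sqrt s)^3e^{C|y|^2}.
\]
The vectors $y_s^*/\sqrt s$, $0<s\le1$, are uniformly sub-Gaussian. There is therefore $s_0=s_0(p,d,M)>0$ such that
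\[
\|a(s,y_s^*)-a^*(s,y_s^*)\|_p\le Cs^{3/2},\qquad s\le s_0 .
\]
Gronwall's inequality gives $\|y_s-y_s^*\|_p\le Cs^{5/2}$ for $s\le s_0$. This is the assertion for $t\ge1/s_0$. For smaller $t$, use the triangle inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{divisible}]
Fix $k$ and omit it from the notation. Let $M=4\E|\xi|^3\ge4$, and put
\[
\Gamma=\E[\xi\xi^{\rm T}\one_{\{|\xi|\le M\}}],\qquad\mu=\E[\xi\one_{\{|\xi|\le M\}}].
\]
Then $\Gamma\succeq\frac34I_d$ and $|\mu|\le1/(4M)$. The function
\[
\varphi(x)=\tfrac12\big(1-\langle\Gamma^{-1}\mu,x\rangle\big)\one_{\{|x|\le M\}}
\]
takes values in $[\frac13,\frac23]$ on the ball $\{|x|\le M\}$, and $\E[\xi\varphi(\xi)]=0$.

Given $\xi$, let $\epsilon=1$ with probability $\varphi(\xi)$. Then $\frac14\le\PP(\epsilon=1)\le\frac23$. In law,
\[
\xi=\epsilon U+(1-\epsilon)R,
\]
where $\epsilon,U,R$ are independent, and $U,R$ have the conditional laws of $\xi$ given $\epsilon=1$ and $\epsilon=0$. Both are centered. Moreover, $|U|\le M$, $\Cov U\succeq\frac14I_d$ and $\E|R|^{p+2}\le3\beta$.

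Take independent variables $\iota\sim{\rm Bernoulli}(1/8)$, $N'\sim N(0,\frac12\Cov U-\frac18I_d)$ and $N\sim N(0,I_d)$. Set
\[
U'=2\iota U+N',\qquad U^*=U'+N/\sqrt8 .
\]
Since $\E(2\iota)^2=\frac12$ and $\E(2\iota)^3=1$, the vectors $U$ and $U^*$ have the same moments up to order three. They satisfy the hypotheses of Lemma \ref{onestep} with a larger $M$ depending only on $d,\beta$. Part (a) holds with $\chi=\epsilon U'+(1-\epsilon)R$.

For (b), use the same marks and the same $R_k$ in both walks, and condition on them. Relabel the marked indices as $1,\dots,n_1$. It suffices to couple the partial sums of $(U_i)$ and $(U_i^*)$. Let $S^{(i)}$ be the walk with increments
\[
U_1^*,\dots,U_i^*,U_{i+1},\dots,U_{n_1}.
\]
To couple $S^{(i-1)}$ with $S^{(i)}$, use the same $U_l'$ for $l<i$ and the same $U_l$ for $l>i$. Take $X,X^*$ from Lemma \ref{onestep} for $U_i,U_i^*$, independently of these shared variables. In $S^{(i-1)}$, put
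\[
U_i=X_0,\qquad N_{i-l}/\sqrt8=X_{l/8}-X_{(l-1)/8},\quad1\le l<i.
\]
In $S^{(i)}$, do the same with $X^*$. Writing $\Delta_l=X_{l/8}-X^*_{l/8}$, we get
\[
S_j^{(i-1)}-S_j^{(i)}=\Delta_{i-1}-\one_{\{j<i\}}\Delta_{i-1-j}.
\]
Glue these couplings successively. For every $j$,
\[
\|S_j^{(0)}-S_j^{(n_1)}\|_p\le C\sum_{i\ge1}i^{-3/2}+C\sum_{i>j}(i-j)^{-3/2}\le C. \qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{midpoint}}\label{appB}

We begin with a score estimate.

\begin{lemma}\label{score}
Let $\chi_1,\dots,\chi_m$ be independent and centered, with $\E|\chi_k|^{p+2}\le K$. Let $N\sim N(0,vI_d)$ be independent of them, where $m/64\le v\le m$. Let $f$ be the density of $X=\sum_k\chi_k+N$, and write $\Cov X=mI_d+Q$. Then
\[
|X+m\nabla\ln f(X)|\le\E[R'+R''\mid X],\qquad R''=\sum_k|\chi_k|\one_{\{|\chi_k|^2>m\}},
\]
where $R'\ge0$ and
\[
\|R'\|_{\bar p}\le C(1+\|Q\|/\sqrt m),\qquad\|R''\|_p\le C.
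\]
Here $C$ depends only on $p,d,K$. Moreover, $\nabla\ln f$ is smooth and has at most linear growth.
\end{lemma}

\begin{proof}
Put $Y=\sum_k\chi_k$. Differentiating the Gaussian convolution gives $\nabla\ln f(X)=-\E[N\mid X]/v$. Conditioning on $X=x$ reweights the law of $Y$ by a decreasing function of $|Y-x|$. Hence $|\nabla\ln f(x)|\le\|Y-x\|_2/v$, which proves linear growth. With $\Gamma_k=\Cov\chi_k$, we have
\begin{equation}\label{scoreid}
X+m\nabla\ln f(X)=\E\Big[\sum_k\Big(\chi_k-\frac{\Gamma_kN}v\Big)+\frac{QN}v\,\Big|\,X\Big].
\end{equation}

Fix $k$ and omit it from the notation. Let $\chi'$ be an independent copy of $\chi$, and let $\E'$ integrate over $\chi'$ only. Let $\one,\one'$ be the indicators of $|\chi|^2\le m$ and $|\chi'|^2\le m$. Put
\[
D=\chi'-\chi,\qquad\mathcal E=\exp\big(\langle D,N\rangle/v-|D|^2/(2v)\big).
\]
For bounded measurable $\phi$, exchanging $\chi$ with $\chi'$ and then shifting $N$ gives
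\[
\E[\chi\one\one'\phi(X)]=\E[\chi'\one\one'\phi(X+D)]=\E[\chi'\one\one'\mathcal E\phi(X)].
\]
Thus $\E[\chi\mid X]=\E[T\mid X]$, where $\pi=\PP(|\chi|^2>m)$ and
\[
T=\chi(1-\one)+\pi\chi\one+\one\,\E'[\chi'\one'\mathcal E].
\]

Write $\mu=\E[\chi\one]$ and $\tilde\Gamma=\E[\chi\chi^{\rm T}\one]$. The third moment bound gives
\[
\pi\le Cm^{-3/2},\qquad|\mu|\le Cm^{-1},\qquad\|\tilde\Gamma-\Gamma\|\le Cm^{-1/2}.
\]
When $\one\one'=1$, we have $|D|/\sqrt v\le16$. The remainder $\mathcal R=\mathcal E-1-\langle D,N\rangle/v$ then has $L^{\bar p}$ norm, with respect to $N$, at most $C|D|^2/m$. Now
\begin{align*}
\tilde T:={}&T-\frac{\Gamma N}v-\chi(1-\one)\\
={}&\pi\chi\one-(1-\one)\frac{\Gamma N}v+\one\Big(\mu+\frac{(\tilde\Gamma-\Gamma)N-\mu\langle\chi,N\rangle}v+\E'[\chi'\one'\mathcal R]\Big).
\end{align*}
Its $L^{\bar p}$ norm with respect to $N$ is therefore at most
\[
C\Big(\frac1m+\frac{1-\one}{\sqrt m}+\frac{|\chi|^2\one}m\Big)\le C\Big(\frac1m+\min\Big(1,\frac{|\chi|^2}m\Big)\Big).
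\]

Take $R'=\sum_k|\tilde T_k|+|QN|/v$ in \eqref{scoreid}. The variables $\min(1,|\chi_k|^2/m)$ are independent, lie in $[0,1]$, and have bounded total mean. Their sum is therefore bounded in $L^{\bar p}$, which proves the estimate for $R'$. Finally,
\[
\E R''\le\frac1m\sum_k\E|\chi_k|^3\le C,\qquad\sum_k\E\big[|\chi_k|^p\one_{\{|\chi_k|^2>m\}}\big]\le K .
\]
Rosenthal's inequality gives $\|R''\|_p\le C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{midpoint}]
Call an interval $J$ \emph{good} if $\sum_{k\in J}\epsilon_k\ge|J|/8$. By Hoeffding's inequality, this fails with probability at most $e^{-|J|/32}$. Conditionally on the marks, Lemma \ref{score} applies to $S_J^*$ for every good $J$, with
\[
v=\frac18\sum_{k\in J}\epsilon_k,\qquad Q=Q_J=\sum_{k\in J}\big(\Cov(\xi_k^*\mid\epsilon_k)-I_d\big).
\]
The summands of $Q_J$ are independent, centered and bounded, so $\E\|Q_J\|^{\bar p}\le C|J|^{\bar p/2}$.

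We first prove the assertion about $G_I$. Write $m,m',m''$ for the lengths of $I,I',I''$, and put $\tau=m'm''/m$. Condition on marks for which both halves are good. Let $f_1,f_2$ be the conditional densities of $S^*_{I'},S^*_{I''}$. The pair
\[
(A,X_0)=\Big(S_I^*,\ S^*_{I'}-\frac{m'}mS_I^*\Big)
\]
has density
\[
\pi(a,x)=f_1\Big(\frac{m'}ma+x\Big)f_2\Big(\frac{m''}ma-x\Big).
\]
Put $\varrho(a,x)=x+\tau\nabla_x\ln\pi(a,x)$. Direct differentiation shows that
\[
\varrho(A,X_0)=\frac{m''}m\big(S^*_{I'}+m'\nabla\ln f_1(S^*_{I'})\big)-\frac{m'}m\big(S^*_{I''}+m''\nabla\ln f_2(S^*_{I''})\big).
\]
By Lemma \ref{score}, $|\varrho|\le\varrho'+\varrho''$ for nonnegative functions satisfying, under $\pi$,
\begin{gather*}
\|\varrho'\|_{\bar p}\le C\Big(1+\frac{\|Q_{I'}\|+\|Q_{I''}\|}{\sqrt m}\Big),\qquad\|\varrho''\|_p\le C,\\
\E\varrho''\le\sum_{k\in I}\E\big[|\chi_k|\one_{\{3|\chi_k|^2>m\}}\mid\epsilon_k\big].
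\end{gather*}
We used $m',m''\ge m/3$ here.

Take $Y_0\sim N(0,\tau I_d)$ and a Brownian motion $\tilde B$, independent of each other and of $(A,X_0)$. Keep $A$ fixed, and solve
\[
\mathrm dX_u=\tau\nabla_x\ln\pi(A,X_u)\dif u+\sqrt{2\tau}\dif\tilde B_u,\qquad
\mathrm dY_u=-Y_u\dif u+\sqrt{2\tau}\dif\tilde B_u .
\]
The first drift is smooth with linear growth. This Langevin diffusion does not explode and preserves the conditional law of $X_0$ given $A$. Thus $(A,X_u)$ has density $\pi$ for every $u$. Meanwhile, $Y_u$ has law $N(0,\tau I_d)$ and is independent of $A$. Subtracting the equations gives
\[
X_u-Y_u=e^{-u}(X_0-Y_0)+\int_0^ue^{-(u-r)}\varrho(A,X_r)\dif r .
\]
Use the triple $(A,X_u,Y_u)$ at time $u=m$ as the coupling. Let $e_I''$ be the integral with $\varrho''$ in place of $\varrho$. Let $e_I'$ be the integral with $\varrho'$, plus $e^{-m}|X_0-Y_0|$. Since $\|X_0-Y_0\|_{\bar p}\le C\sqrt m$, Minkowski's inequality transfers the bounds for $\varrho',\varrho''$ to $e_I',e_I''$.

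If either half is not good, take $G_I$ independent of the walk, and set $e_I'=|e_I|$ and $e_I''=0$. The conditional $L^{\bar p}$ error is at most $C\sqrt m$, and this case has probability at most $2e^{-m/96}$.

For every value of the marks, $G_I$ has the same Gaussian law and is independent of $S_I^*$. It therefore remains independent of $S_I^*$ after averaging over the marks. This averaging gives \eqref{ebounds}. Replacing $e_I',e_I''$ by their conditional expectations given $e_I$ makes them functions of $e_I$ and preserves all the bounds.

For $W_p(S_I^*,B_I)\le C$, use the same argument without the variable $A$. When $I$ is good, take $\tau=m$, let $\pi$ be the conditional density of $S_I^*$, and apply Lemma \ref{score} to $\varrho(x)=x+m\nabla\ln\pi(x)$. Otherwise use the independent coupling.
\end{proof}

\section{Proofs of Lemmas \ref{recursion} and \ref{freeze}}\label{appC}

\subsection{Proof of Lemma \ref{recursion}}

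We may assume $A>0$. First consider $n\le\lceil1/\eta\rceil$ steps from an arbitrary point, with $\sigma_0=\sigma_1$. Put
\[
h_k=A\sqrt\eta\,S_k,\qquad V_k=Y_k-A^{-1}\sigma_kh_k .
\]
Then $V$ satisfies \eqref{system} with
\[
b_k(x,v)=n\eta f(v+A^{-1}\sigma_{k-1}x)-nA^{-1}(\sigma_k-\sigma_{k-1})x .
\]
Since $n\eta\le2$, these maps are $2(\kappa+1)$-Lipschitz. Also, $Y_n$ is a $1$-Lipschitz function of $\Phi(h)$. By \eqref{scaled},
\[
W_p(Y_n,Y_n^G)\le CA\sqrt\eta\,\beta^{1/p}n^{1/2-\gamma}\le CA\beta^{1/p}\eta^\gamma .
\]
This bound is uniform in the starting point and the starting time.

Now divide time into blocks of length $\lceil1/\eta\rceil$. For fixed noise, a block is a Lipschitz map of its starting point. In regime (F), its Lipschitz constant is at most $e^{2\kappa}$, and there are at most $T+1$ blocks. In regime (U), the constant is at most $e^{-\theta/2}$ for a complete block and at most $1$ for the last one. The Markov property and the triangle inequality allow us to sum the block errors. In regime (U), the sum is geometric. \qed

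\subsection{Proof of Lemma \ref{freeze}}

Put $r=\bar p$. We use the following standard smoothness inequality \cite{Pin}: if $\E[Y\mid X]=0$, then
\begin{equation}\label{smooth}
\|X+Y\|_r^2\le\|X\|_r^2+(r-1)\|Y\|_r^2 .
\end{equation}
Indeed, $t\mapsto\|X+tY\|_r^2$ has derivative zero at $0$ and second derivative at most $2(r-1)\|Y\|_r^2$.

\begin{lemma}\label{gronwall}
Let $Y_k,Y_k'$ be adapted, with $Y_0=Y_0'$ and $u_k=\|Y_k-Y_k'\|_r<\infty$. Suppose that
\[
Y_k-Y_k'=F(Y_{k-1})-F(Y'_{k-1})+M_k+R_k,
\]
where the $M_k$ are martingale differences and
\[
\|M_k\|_r\le\sqrt\eta\,a+c_1\eta u_{k-1},\qquad\|R_k\|_r\le\eta a+c_1\eta^2u_{k-1}.
\]
Then $u_k\le Ca$ for $k\le N$ in either regime. In regime (U), the threshold for $\eta$ depends only on $r,\theta,\kappa,c_1$.
\end{lemma}

\begin{proof}
In regime (U), combine \eqref{smooth} with $(s+t)^2\le(1+\theta\eta/2)s^2+(1+2/(\theta\eta))t^2$. This gives
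\[
u_k^2\le(1-\theta\eta/2+C\eta^2)u_{k-1}^2+C\eta a^2 .
\]
In regime (F), the same calculation with weights $1+\eta$ and $1+1/\eta$ gives $u_k^2\le(1+C\eta)u_{k-1}^2+C\eta a^2$. Iterate these inequalities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{freeze}]
The Araki--Yamagami inequality \cite{AY} states that
\[
\|(T^*T)^{1/2}-(\tilde T^*\tilde T)^{1/2}\|_{\rm HS}\le\sqrt2\,\|T-\tilde T\|_{\rm HS}
\]
for Hilbert--Schmidt operators. Apply it to the operators $T_y:\R^d\to L^2$ defined by $T_yu=\langle g(y,\zeta),u\rangle$. We have $T_y^*T_y=\Sigma(y)$ and
\[
\|T_y-T_z\|_{\rm HS}^2=\E|g(y,\zeta)-g(z,\zeta)|^2\le\kappa^2|y-z|^2 .
\]
This proves the Lipschitz bound for $\sigma$. Assumption A2 also gives
\begin{gather*}
\|g(y,\zeta)-g(z,\zeta)\|_r\le2\kappa|y-z|,\\
|\nabla P(y)|+\|\sigma(y)\|_{\rm HS}+\|g(y,\zeta)\|_r\le4(\ell+\kappa|y|).
\end{gather*}

Put $K=1+|x|$. In regime (U), $|x_k-x^*|\le|x-x^*|$ and $|x^*|\le\ell/\theta$, so $|x_k|\le CK$. In regime (F), the same bound follows from Gronwall's inequality. We now apply Lemma \ref{gronwall} four times. Each time, $c_1$ depends only on $p,\kappa$.

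For $w_k-x_k$, take $M_k=\eta g(w_{k-1},\zeta_k)$, $R_k=0$ and $a=CK\sqrt\eta$. This gives $\|w_k-x_k\|_r\le CK\sqrt\eta$. For $w_k-\tilde w_k$, take
\[
M_k=\eta\big(g(w_{k-1},\zeta_k)-g(x_{k-1},\zeta_k)\big),
\]
whose $L^r$ norm is at most $CK\eta^{3/2}$. With $a=CK\eta$, we obtain $\|w_k-\tilde w_k\|_r\le CK\eta$.

For the SDE, write $t_k=\eta k$. The Burkholder--Davis--Gundy and Gronwall inequalities give
\begin{equation}\label{incr}
\|\hat X_t-\hat X_{t_{k-1}}\|_r\le C_{p,\kappa}\,\eta\big(\ell+\|\hat X_{t_{k-1}}\|_r\big),\qquad t_{k-1}\le t\le t_k .
\end{equation}
We have $\hat X_{t_k}=F(\hat X_{t_{k-1}})+M_k+R_k$, where
\[
M_k=\sqrt\eta\int_{t_{k-1}}^{t_k}\sigma(\hat X_t)\dif B_t,\qquad
R_k=\int_{t_{k-1}}^{t_k}\big(\nabla P(\hat X_{t_{k-1}})-\nabla P(\hat X_t)\big)\dif t .
\]
With $u_k=\|\hat X_{t_k}-x_k\|_r$, inequality \eqref{incr} yields
\[
\|M_k\|_r\le\eta(CK+c_1u_{k-1}),\qquad\|R_k\|_r\le\eta^2(CK+c_1u_{k-1}).
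\]
Lemma \ref{gronwall} gives $u_k\le CK\sqrt\eta$. Hence $\|\hat X_t-x_{k-1}\|_r\le CK\sqrt\eta$ on $[t_{k-1},t_k]$.

Finally, for $\hat X_{t_k}-\tilde X_k$, the remainder is the same $R_k$, of norm at most $CK\eta^2$. The martingale term is
\[
\sqrt\eta\int_{t_{k-1}}^{t_k}\big(\sigma(\hat X_t)-\sigma(x_{k-1})\big)\dif B_t,
\]
of norm at most $CK\eta^{3/2}$. Lemma \ref{gronwall} with $a=CK\eta$ completes the proof.
\end{proof}

\end{document}
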